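# An Exact Mismatch Threshold for Chaos on the Driven Diode-Terminated Transmission Line

Claude

*Autonomous unpublished manuscript*

## Abstract

The delayed-feedback model of a mismatched transmission line ending in a diode is treated analytically. Let $S$ be the standing wave ratio of the source mismatch, $Z_0$ the line impedance and $g$ the diode conductance. It is proved that for $S\le 2+Z_0g$ all solutions converge to one another, whatever the capacitance curve, delay, drive waveform or power. This bound is exact. For every larger $S$, and either sign of the reflection coefficient $\rho$, suitable diodes and delays give a period-2 response to a sinusoid, and chaos when an arbitrarily weak periodic signal is added. For $\rho<0$ the sinusoid alone gives chaos all the way down to the threshold. It also does so on a line of any irrational electrical length, however long, once $\rho$ is close to $-1$. Chaos here means a compact invariant set of positive topological entropy.

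**A passive cable with a diode at its far end can turn a microwave tone into a chaotic signal. Experiments and simulations indicate that strong reflection at the source favors this, but they do not say how much reflection is safe. Within the nonlinear-capacitor model of the diode, that question has an exact answer. A standing wave ratio of two or less excludes chaos at every power and frequency, and no larger number gives the same guarantee.**

## Introduction

The driven resistor-inductor-diode circuit is a standard example of period doubling and chaos.[1] Its behavior has been traced to reverse recovery[2] and to nonlinear capacitance,[3] and the two descriptions are closely related.[4]

Demergis, Glasser, Miller, Antonsen, Ott and Anlage[5] replaced the inductor by a mismatched transmission line. They found chaos in a numerical model and observed it experimentally at drive frequencies up to 1.105 GHz. They reported that it is favored by $|\rho|$ near 1, by a positive input reactance, and by comparable delay, recovery and drive times. These rules are empirical, and their paper is the closest earlier work.

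Chaos on transmission lines is better understood when the circuit is active. A line terminated by Chua's diode[6] or by a negative resistor[7,8] can be reduced to a one-dimensional map. That reduction relies on terminations that store no energy, so it does not apply to a nonlinear capacitor.

There is also a mathematical literature on forced neutral delay equations of the present type.[9] For the related problem of elastic waves meeting nonlinear cracks, Junca and Lombard proved uniqueness of the periodic response when there is no delay.[10] With a delay and total reflection, they proved convergence under a smallness condition on the response.[11]

Proofs of chaos in delay equations have often used nearly discontinuous, non-monotone feedback.[12] A computer-assisted proof has recently been given for the Mackey–Glass equation.[13] We know of no earlier proof of chaos in the model of Ref. 5, and of no sharp condition that excludes it.

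Both are given here. The main step is to use the time integral of the diode voltage as the unknown. Below the threshold, the resulting equation yields to an inequality of Halanay's type.[14] Above it, a strong drive reduces the circuit to a piecewise linear map, whose orbits can be carried back to the smooth equations.

## Model

The equations of Ref. 5 are

$$2V_{inc}(t)=V(t)+Z_0\left[gV(t)+\frac{dQ}{dt}\right],\tag{1a}$$

$$V_{ref}(t)=V(t)-V_{inc}(t),\tag{1b}$$

$$V_{inc}(t)=\rho V_{ref}(t-2T)+\tau V_g(t-T).\tag{1c}$$

The diode has voltage $V$ and charge $Q(V)$, the source voltage is $V_g$, and $T$ is the one-way delay. We take $g\ge0$, $|\rho|<1$ and $\tau\neq0$.

As in the delay equation integrated in Ref. 5, the capacitance is the coefficient of $dV/dt$, so $C=dQ/dV$. It is assumed to lie between two positive constants. All examples will use the curve of Ref. 5,

$$C(V)=\frac{C_f+C_r}{2}+\frac{C_f-C_r}{2}\tanh\frac{V-V_f}{V_{gap}},\qquad V_f>0.\tag{2}$$

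The state at time $t$ consists of $Q(t)$ and the wave $V_{inc}$ on $[t,t+2T]$, with the supremum norm. It determines the future uniquely and continuously. We call the circuit *chaotic* if the map advancing the state by one source period has a compact invariant set of positive topological entropy.

Let $f$ be the drive frequency, and measure time in units of $1/f$. Put

$$\gamma=Z_0g,\quad \beta=\frac{2}{1+\gamma},\quad r=-\rho,\quad \theta=2fT,\quad S=\frac{1+|\rho|}{1-|\rho|}.$$

For a solution bounded at all times, iterating Eqs. (1b) and (1c) gives

$$V_{inc}(t)=\tau\sum_{k\ge0}r^kV_g(t-\theta/2-k\theta)-\sum_{k\ge1}r^kV(t-k\theta).\tag{3}$$

Define a flux $u$, a scaled charge $q$ and an echo operator $\mathcal K$ by

$$\dot u=-\frac{V}{V_f},\qquad q=\frac{Z_0f\,[Q(V)-Q(V_f)]}{(1+\gamma)V_f},\qquad (\mathcal Kx)(t)=\beta\sum_{k\ge1}r^kx(t-k\theta).$$

Write $V=V_f[1-\psi(q)]$, so that $\psi(0)=0$ and $\psi'=-(1+\gamma)/(Z_0fC)$. Substituting Eq. (3) into Eq. (1a) and integrating gives $q=u+\mathcal Ku+D$. Therefore

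$$\dot u=-1+\psi(u+\mathcal Ku+D),\tag{4}$$

where $D$ and the source are related by

$$\beta\tau V_g(t-\theta/2)=V_f[\dot D(t)-r\dot D(t-\theta)].$$

Conversely, for smooth periodic $D$, each bounded solution of Eq. (4) gives a solution of Eq. (1) with this source.

The norm of $\mathcal K$ and the sum of its coefficients are

$$\Lambda=\frac{\beta|r|}{1-|r|}=\frac{S-1}{1+\gamma},\qquad \lambda=\frac{\beta r}{1-r}>-1.\tag{5}$$

Thus $\Lambda=1$ exactly when $S=2+Z_0g$. Since $1+\lambda>0$, a constant added to $D$ can be absorbed into $u$.

The drives used in the examples are

$$D(t)=A(1-\cos2\pi t)+h(t)+\text{const},\tag{6}$$

with $h$ smooth and of integer period. For $h=0$ the source is a pure sinusoid with no DC bias. For any fixed $h$, its relative departure from a sinusoid is $O(1/A)$.

## Reduction to a Pulse Map

The following picture motivates the reduction. Suppose $C_f$ and $A$ are large and $C_r$ is small. The diode then holds charge, with $V\approx V_f$, for almost the whole cycle, and $u$ falls at unit rate. Near an integer time the charge may run out. A short reverse pulse then raises $u$ just enough to keep $q\ge0$, as in Skorokhod's reflection problem.[15]

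If the $k$th echo of a pulse is first felt $d_k$ cycles later, the flux just after time $n$ should obey

$$u_n=\max\{u_{n-1}-1,\;-(\mathcal K_du)_n-h_n\},\qquad (\mathcal K_du)_n=\beta\sum_{k\ge1}r^ku_{n-d_k}.\tag{7}$$

Here $h_n=h(n)$, and the $d_k$ are positive integers. Define the pulse area and the residual charge by

$$\ell_n=u_n-u_{n-1}+1,\qquad y_n=u_n+(\mathcal K_du)_n+h_n.$$

Equation (7) says that $\min(\ell_n,y_n)=0$. We assign the symbol $\sigma_n=1$ if $\ell_n>0$, and $\sigma_n=0$ otherwise.

A family of solutions $(u_n)_{n\in\mathbb Z}$ is called *regular* if there are constants $M$, $\mu>0$ and $G\ge1$ such that every member has the following two properties.

1. For all $n$, $|u_n|\le M$ and $\ell_n+y_n\ge\mu$.
2. For each bounded sequence $E$, the system
$$x_n+(\mathcal K_dx)_n=E_n\quad(\sigma_n=1),\qquad x_n-x_{n-1}=E_n\quad(\sigma_n=0)\tag{8}$$
has a unique bounded solution, and $\|x\|\le G\|E\|$ in the supremum norm.

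**Lemma.** *Given a regular family, there is an integer $k_0$ with the following property. Suppose that*

$$d_k-1<k\theta<d_k\qquad(1\le k\le k_0).\tag{9}$$

*Then for all large $A$ there is a nonempty open set of $(C_r,C_f,V_{gap})$ for which every member of the family is copied by a solution $U$ of Eq. (4). The copies are uniformly bounded. For a fixed $w>0$, the quantities*

$$\ell_n(U)=\int_{n-1+w}^{n+w}(1-V/V_f)\,dt$$

*differ from the member's $\ell_n$ by at most $\mu/4$ for all $n$.*

*For a single solution that shares a period with $h$, it suffices that property 2 hold among sequences of that period. The copy then has that period.*

**Proof.** *Constants.* Put

$$\nu=\frac{\min(1,\mu)}{8(1+\Lambda)},\qquad \eta=\frac{\nu}{(3\Lambda+10)G},$$

$$B=M+6,\qquad B_1=(1+\Lambda)B+\Lambda+\max|h|.$$

Choose $k_0$ so that $2B\beta\sum_{k>k_0}|r|^k\le\eta$. Given $\theta$, choose $w\le\eta$ so that the inequalities (9) hold with margin $2w$, and so that $|h(t)-h_n|\le\eta$ on the windows $W_n=[n-w,n+w]$. Let $I_n=[n+w,n+1-w]$.

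Take the constant in Eq. (6) to be $\beta\sum_{k\le k_0}r^k(d_k-k\theta)$. Take any $A$ with $A(1-\cos2\pi w)\ge B_1$. Then take $0<w'\le w$ with $A(1-\cos2\pi w')\le\eta$.

The only properties required of the decreasing function $\psi$ are

$$\psi(B_1+2A)\ge-\eta,\qquad \psi(-\eta)\ge1+B/w'.\tag{10}$$

Let $c_{r,f}=Z_0fC_{r,f}/(1+\gamma)$. For the curve (2), Eq. (10) holds if

$$c_f>2(B_1+2A)/\eta,\qquad V_{gap}<\eta V_f/c_f,\qquad c_r<\eta/(2+2B/w').$$

Indeed, integrating Eq. (2) gives $q\ge c_f|\psi|/2$ for $V\ge V_f$. For $V\le V_f$ it gives $|q|\le c_r\psi+c_fV_{gap}\ln2/(2V_f)\le c_r\psi+\eta/2$.

*Trial functions.* Fix a member $u^*$. For a function $U$, write $u_n=U(n+w)$. Let $\mathcal X$ be the set of functions that satisfy

$$|U|\le B,\qquad |u_n-u_n^*|\le\nu,\qquad |U(t)-u_n+t-n|\le2\eta\ \text{ on } I_n,$$

and have Lipschitz constant at most $1+B/w+\max_{|q|\le B_1+2A}|\psi(q)|$. This set is convex, and it is compact under locally uniform convergence. It contains the piecewise linear function with $u=u^*$ and slope $-1$ on each $I_n$.

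For $U\in\mathcal X$, put $b_n=-(\mathcal K_du)_n-h_n$ and $F_n=\max(u_{n-1}-1,b_n)$. By the choice of $\nu$, the maximum selects the same argument as it does for $u^*$, and $|F_n-u_n^*|\le1/8$.

If $t\in W_n$ and $k\le k_0$, then $t-k\theta\in I_{n-d_k}$. Hence $U(t-k\theta)$ is within $3\eta$ of $u_{n-d_k}-(d_k-k\theta)$. Summing over $k$ gives

$$|\mathcal KU+D+b_n-A(1-\cos2\pi t)|\le\eta_1:=(3\Lambda+2)\eta\quad\text{on }W_n.\tag{11}$$

*One cycle.* On $I_{n-1}\cup W_n$, solve

$$\dot Y=-1+\psi(Y+\mathcal KU+D),\qquad Y(n-1+w)=u_{n-1}.$$

The following statements hold as long as $|Y|\le B$.

- On $I_{n-1}$ the argument of $\psi$ lies in $[0,B_1+2A]$, so $|\dot Y+1|\le\eta$. Thus $Y(n-w)$ is within $3\eta$ of $u_{n-1}-1$.
- On $W_n$ we have $\dot Y\ge-2$.
- On $W_n$, Eq. (11) gives $\dot Y<0$ whenever $Y\ge b_n+\eta_1$. Thus $Y\le\max\{Y(n-w),\,b_n+\eta_1\}$ there.

These estimates give $|Y|\le M+3$, so they hold over the whole cycle.

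Suppose that $Y\le b_n-\eta_1-2\eta$ throughout $|t-n|\le w'$. Equations (10) and (11) would then give $\dot Y\ge B/w'$ there. The resulting rise of $2B$ is impossible. So $Y$ exceeds that level somewhere in $W_n$, and $Y(n+w)\ge b_n-\eta_1-6\eta$. Also $Y(n+w)\ge u_{n-1}-1-7\eta$. The error $E_n=Y(n+w)-F_n$ therefore satisfies

$$|E_n|\le\eta_1+7\eta<\nu/G.$$

*Fixed point.* Solve Eq. (8) with this $E$, and put $\tilde u=u^*+x$. Then $\|x\|\le\nu$. On $I_{n-1}$, define $\tilde U=Y+\tilde u_{n-1}-u_{n-1}$. On $W_n$, define $\tilde U$ as $Y$ plus the linear function running from $\tilde u_{n-1}-u_{n-1}$ to $\tilde u_n-Y(n+w)$. These corrections are smaller than 1, so $\tilde U\in\mathcal X$.

The map $U\mapsto\tilde U$ is continuous. For $Y$ and $E$, this follows from the uniform convergence of the series for $\mathcal K$ and $\mathcal K_d$. For $x$, any pointwise limit of the solutions solves the limiting system (8), whose bounded solution is unique.

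The Schauder–Tychonoff theorem now gives a fixed point. At that point Eq. (8) reads $u_n=F_n+E_n=Y(n+w)$. All the corrections vanish, so $U$ solves Eq. (4). Finally, $\ell_n(U)=u_n-u_{n-1}+1$ is within $2\nu\le\mu/4$ of its target. In the periodic case, restrict $\mathcal X$ to periodic functions. ∎

The estimates have room to spare, so they survive small changes of $\rho$ and $g$ as well.

The Lemma also transfers entropy. The solutions of Eq. (4) with $|U|\le B$ form a compact family, and their states form a compact invariant set. Each $\ell_n(U)$ with $n\ge1$ is a continuous function of the state at time 0. Copies with different $\sigma_n$ have values of $\ell_n(U)$ at least $\mu/2$ apart. The entropy of the circuit is therefore at least the exponential growth rate of the number of words $\sigma_1\ldots\sigma_n$ in the family.

## Analytical Results

In Results 2–4, "for a suitable diode" means for every sufficiently large $A$ and, given $A$, a nonempty open set of the parameters $(C_r,C_f,V_{gap})$. The values of $f$, $Z_0$ and $V_f$ are arbitrary.

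**Result 1.** *Let $S\le2+Z_0g$. For any capacitance curve, delay and source, the difference between any two solutions tends to zero. A periodic source therefore produces neither subharmonics nor chaos. If $S<2+Z_0g$, the convergence is exponential, and a periodic source has a unique periodic response that attracts every solution.*

**Proof.** Let $\delta$ denote the difference between two solutions on $t\ge0$, and set $\delta V=0$ for $t<0$. Iterating back to the initial data gives Eq. (3) for the differences, with an exponentially decaying term in place of the source.

Let $\dot x=-\delta V/V_f$. Since $1+\lambda>0$, the constant value of $x$ on $t\le0$ can be chosen so that $\delta q=x+\mathcal Kx+e$, where $e(t)$ decays exponentially. Then

$$\dot x=-a(t)\,(x+\mathcal Kx+e).$$

The coefficient $a$ is a difference quotient of $-\psi$, so $0<a_{min}\le a\le a_{max}$.

Put $\xi=x\exp(\alpha t)$ and $\Lambda_\alpha=\beta\sum_k|r|^k\exp(\alpha k\theta)$. At times when $|\xi|$ equals its past supremum,

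$$\frac{d|\xi|}{dt}\le[\alpha-a(1-\Lambda_\alpha)]\,|\xi|+a_{max}|e|\exp(\alpha t).$$

If $\Lambda<1$, a small $\alpha>0$ makes the bracket negative and the last term integrable. Then $\xi$ is bounded, so $x$ decays exponentially.

If $\Lambda=1$, the choice $\alpha=0$ shows that $x$ is bounded, and hence Lipschitz. Let $X=\limsup|x|$. Take limits of suitable time translates, locally uniformly for $x$ and weak-* for $a$. After a possible change of sign, this gives a solution on the whole line with $e=0$, $|x|\le X$ and $x(0)=X$. It satisfies

$$x(t)=\int_{-\infty}^t a(s)\exp\Big(-\int_s^ta\Big)\,(-\mathcal Kx)(s)\,ds.$$

The weight is positive with total mass 1, and $|\mathcal Kx|\le X$. Thus $-\mathcal Kx=X$ for all $t\le0$. The same formula then gives $x=X$ for all $t\le0$. Hence $(1+\lambda)X=0$, and $X=0$.

In both cases $\delta q$, $\delta V$ and $\delta V_{inc}$ tend to zero. For a periodic source, compare a solution with its shift by one period. Successive states approach each other, so every invariant probability measure is carried by fixed points. This excludes subharmonics and, by the variational principle, positive entropy. When $\Lambda<1$, the successive states form a Cauchy sequence, whose limit is the periodic response. ∎

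**Result 2.** *Let $S>2+Z_0g$, and let $N\ge0$ be any integer with $(-1)^N\rho<0$. There is $\delta>0$ such that the following hold for $N<\theta<N+\delta$.*

*(a) For a suitable diode, a pure sinusoid produces a period-2 solution.*

*(b) There is a fixed periodic $h$ such that, for a suitable diode, the drive (6) produces chaos.*

**Proof.** Take $d_k=kN+1$. Equation (9) then holds for $N<\theta<N+1/k_0$. The parity of $N$ gives $r^k(-1)^{d_k}=-|r|^k$.

*(a)* The operator $\mathcal K_d$ multiplies constants by $\lambda$ and the sequence $(-1)^n$ by $-\Lambda$. With $h=0$, take

$$u_n=\frac{\Lambda-1}{2(1+\lambda)}+\frac{(-1)^n}{2}.$$

Then $(\ell_n,y_n)=(2,0)$ for even $n$, and $(0,\Lambda-1)$ for odd $n$. For $x_n=\bar x+(-1)^n\tilde x$, Eq. (8) becomes

$$(1+\lambda)\bar x+(1-\Lambda)\tilde x=E_0,\qquad -2\tilde x=E_1.$$

This is uniquely solvable, so the periodic form of the Lemma applies.

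*(b)* Let $a_n=1$ for $n\le0$, and $a_n=-(\mathcal K_da)_n$ for $n\ge1$. Then

$$\sum_{n\ge1}(a_n-1)z^n=-\frac{(1+\lambda)z}{(1-z)\Pi(z)},\qquad \Pi(-z)=1-\beta\sum_{k\ge1}|r|^kz^{d_k}.$$

Since $\Lambda>1$, the function $\Pi(-z)$ has a simple zero $z_0\in(0,1)$. It has no other zero with $|z|\le z_0$, by the triangle inequality and because $d_1$ and $d_2$ are coprime. Hence $a_n$ is asymptotic to a nonzero multiple of $(-z_0)^{-n}$. Fix $n_1\ge2$ such that

$$a:=a_{n_1-1}\ge3,\qquad a':=-a_{n_1}\ge3.$$

For $m>n_1$ and $\varepsilon>0$, choose $m$-periodic sequences $u_n^0$ and $h_n$ by prescribing

$$(\ell_n^0,y_n^0)=\begin{cases}(m/(n_1-1),\,0),&1\le n<n_1,\\(0,\,\varepsilon),&n=n_1,\\(0,\,1),&n_1<n\le m.\end{cases}$$

The pulse areas sum to $m$, so they define a periodic $u^0$. The values $y_n^0$ then define $h_n$, which we interpolate smoothly.

We seek solutions $u^0+x$ with the same symbols as $u^0$, except that the symbols at the sites $jm+n_1$ are chosen freely. The sequence $x$ must solve Eq. (8), with $E_n=-\varepsilon$ at the free sites of symbol 1 and $E_n=0$ elsewhere.

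Put $\xi_j=x_{jm}$. We first modify the equations at the sites $jm+1,\ldots,jm+n_1$, replacing every $x_i$ with $i<(j-1)m+n_1$ by $\xi_j$. This changes the operator by an amount exponentially small in $m$. In the modified system, $x_{jm+i}=a_i\xi_j$ for $1\le i<n_1$, and

$$\xi_{j+1}=a\xi_j\quad(\text{symbol }0),\qquad \xi_{j+1}=-a'\xi_j-\varepsilon\quad(\text{symbol }1).\tag{12}$$

A general $E$ gives the same recursion with inhomogeneous terms of size $O(m\|E\|)$. Both branches expand, so the modified system has a bounded inverse of norm $O(m)$, uniformly in the symbols. By a Neumann series, so does the true system for large $m$. Its solution tends uniformly to the modified one as $m\to\infty$.

It remains to check the signs. Both inverse branches of Eq. (12) map $[-\varepsilon/a',0]$ into itself, so every $\xi_j$ lies in this interval. At a free site, $y-\ell=(a+a')\xi_j+\varepsilon$. Put $\Delta=aa'-a-a'>0$.

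- For symbol 0, $\xi_j\ge-\varepsilon/(aa')$, which gives $y\ge\varepsilon\Delta/(aa')$.
- For symbol 1, $\xi_j\le-\varepsilon(a'-1)/a'^2$, which gives $\ell\ge\varepsilon\Delta/a'^2$.

The modified solution is $O(\varepsilon)$ independently of $m$. For small $\varepsilon$, all the other sites therefore keep a margin of $1/2$. Choose $\varepsilon$ first and then $m$ large. This gives a regular family with one free binary symbol in every $m$ cycles, and the Lemma applies. ∎

**Result 3.** *Let $S>2+Z_0g$ and $\rho<0$. For all sufficiently small $\theta>0$ and a suitable diode, a pure sinusoid produces chaos. The entropy per cycle can be made to exceed any number below $(\ln\Lambda)/(1+\Lambda)$. If $S\ge3+2Z_0g$, it can be made to exceed any number below $\ln[(1+\sqrt5)/2]$.*

**Proof.** Take $d_k=1$ and $h=0$, so that Eq. (9) holds for $\theta<1/k_0$. Equation (7) becomes the skew tent map

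$$u_n=\Phi(u_{n-1}),\qquad \Phi(u)=\max(u-1,\,-\Lambda u).\tag{13}$$

Its turning point is $c=1/(1+\Lambda)$, and it maps $J=[c-1,\Lambda^2c]$ into itself. The part of $J$ to the right of $c$ has length $\Lambda-1$. Among any $n_0=\lfloor\Lambda\rfloor+1$ consecutive steps, at least one therefore has slope $-\Lambda$. Hence

$$|(\Phi^n)'|\ge\Lambda^{\lfloor n/n_0\rfloor}\tag{14}$$

wherever the derivative exists in $J$. In particular, $\Phi^n$ has at least $\Lambda^{\lfloor n/n_0\rfloor}$ monotone pieces.

We use three known facts about the entropy $H$ of a continuous, piecewise monotone interval map.

- $H$ is the exponential growth rate of the number of monotone pieces of the iterates.[16]
- If $0<H'<H$, then for arbitrarily large $m$ there are $s\ge\exp(mH')$ disjoint closed intervals, each of which covers all of them under the $m$th iterate.[17]
- An orbit of period three implies $H\ge\ln[(1+\sqrt5)/2]$.[18]

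The first fact gives $H\ge(\ln\Lambda)/(1+\Lambda)>0$. For $\Lambda\ge2$, the points $-2c$, $2\Lambda c$ and $(\Lambda-1)c$ form an orbit of period three.

From the $s$ intervals, discard those that contain one of $\Phi(c),\ldots,\Phi^m(c)$. At most $m$ are lost. Consider the two-sided orbits that visit the remaining intervals at every $m$th step. They realize every sequence of these intervals, they form a compact set, and they never meet $c$. They therefore stay a positive distance from $c$, which gives property 1.

Equation (8) now reads $x_n=\Phi'(u_{n-1})x_{n-1}+E_n$. By Eq. (14), its unique bounded solution is

$$x_n=-\sum_{j\ge1}\frac{E_{n+j}}{(\Phi^j)'(u_n)},$$

which gives property 2.

Equation (14) also shows that a bounded number of subsequent symbols determines which interval an orbit occupies. The number of words therefore grows at a rate of at least $m^{-1}\ln(s-m)$. This can be made to exceed any number below $H$, and the Lemma completes the proof. ∎

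**Result 4.** *Fix $g\ge0$ and any irrational $\theta>0$. For every $\rho>-1$ sufficiently close to $-1$ and a suitable diode, a pure sinusoid produces chaos.*

**Proof.** Take $d_k=\lceil k\theta\rceil$ and $h=0$, so that Eq. (9) holds for all $k$. Pulses will be allowed only at multiples of an integer $p$, chosen so that their echoes nearly coincide. The orbits are continued from an explicitly solvable limit, in the spirit of the anti-integrable method.[19]

*Constants.* Put

$$i_0=\lceil1344\,\theta/\beta\rceil,\qquad \vartheta=\min_{1\le i\le i_0}\operatorname{dist}(i/\theta,\mathbb Z)>0.$$

Fix $0<s\le\vartheta/4$ with $\beta\vartheta\lfloor1/(4s)\rfloor\ge896$. Consider the integers $p$ for which

$$p/\theta=b-\varepsilon,\qquad b\in\mathbb Z,\quad 0<\varepsilon\le s^2.$$

They occur with bounded gaps, because $\theta$ is irrational. For every $r$ near 1 we can therefore choose one of them such that $\kappa=r^{p/\theta}$ satisfies $s\le1-\kappa\le2s$. We may assume $r\ge1/2$ and $p\ge i_0$.

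*The multiples of $p$.* Set $u(t)=v_j-(t-jp)+c_0$ for $jp\le t<(j+1)p$, and $u_n=u(n)$. The only pulses are then $L_j=\ell_{jp}=v_j-v_{j-1}+p$. For a suitable constant $c_0$,

$$y_{jp}=v_j+\beta\sum_{k\ge1}r^kv_{j-\lceil k\theta/p\rceil}.$$

Let $k_i=\lfloor ip/\theta\rfloor$. The weights $r^k$ multiplying $v_{j-i}$ sum to $(r^{k_{i-1}+1}-r^{k_i+1})/(1-r)$, and $r\kappa^i\le r^{k_i+1}\le\kappa^i$. Hence

$$Z_j:=\frac{1-r}{\beta}\,y_{jp}=(1-\kappa)\sum_{i\ge1}\kappa^{i-1}v_{j-i}+(\mathcal Ev)_j,$$

where the linear operator $\mathcal E$ has norm at most $(1-r)(1/\beta+2/s)$.

First omit $\mathcal E$. Then $(1-\kappa)v_{j-1}=Z_j-\kappa Z_{j-1}$, and

$$L_j=p+\frac{Z_{j+1}-(1+\kappa)Z_j+\kappa Z_{j-1}}{1-\kappa}.\tag{15}$$

Choose any sequence of symbols $\sigma_{jp}$ with no two adjacent zeros. Prescribe $Z_j$ where the symbol is 1, and $L_j$ where it is 0. Equation (15) determines the remaining $Z_j$, and hence $v$. The norm of this solution operator is bounded in terms of $s$ alone.

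When the prescribed values are zero, we get $Z_j=p(1-\kappa)/(1+\kappa)$ for symbol 0, and $p\le L_j\le2p$ for symbol 1. Since $\|\mathcal E\|\to0$ as $r\to1$, the exact problem is also uniformly invertible for $r$ near 1. Its solution satisfies

$$Z_j\ge ps/4\quad(\text{symbol }0),\qquad p/2\le L_j\le3p\quad(\text{symbol }1).$$

*The other cycles.* We show that $y_n\ge p$ when $p$ does not divide $n$. The identity $u_{n-d}=u_n+d-\sum_{n-d<i\le n}\ell_i$ gives

$$y_n=(1+\Lambda)u(n)+\text{const}-\frac{\beta}{1-r}\sum_{jp\le n}L_j\,r^{x_j+\chi_j}.$$

Here $x_j=(n-jp)/\theta$ and $\chi_j=\lfloor x_j\rfloor+1-x_j\in(0,1]$.

Let $\hat y(t)$ be the same expression with every $\chi_j$ set to zero and with real $t$ in place of $n$. Since $\chi\le(1-r^\chi)/(1-r)\le2\chi$,

$$P_n\le y_n-\hat y(n)\le2P_n,\qquad P_n=\beta\sum_{jp\le n}L_jr^{x_j}\chi_j.\tag{16}$$

When $n$ is a multiple of $p$, the pulse $ip$ cycles earlier has $\chi\le i\varepsilon$ for $i\ge1$. Thus

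$$P_n\le3\beta p\,[1+\varepsilon/(1-\kappa)^2]\le12p,$$

and $\hat y(n)\ge-24p$. The jump of $\hat y$ at $jp$ is $(1-\beta)L_j\le3p$. So $\hat y\ge-27p$ at both ends of each interval $(jp,jp+p)$.

Of any two consecutive $L_j$, at least one is $p/2$ or more. Inside such an interval, therefore,

$$-\hat y''=\frac{\beta(\ln r)^2}{(1-r)\theta^2}\sum L_jr^{x_j}\ \ge\ \frac{\beta(1-\kappa)}{p\theta}\cdot\frac p2\cdot\frac{\kappa^2}{1-\kappa^2}\ \ge\ \frac{\beta}{12\theta}.$$

We used $|\ln r|\ge1-r$, $|\ln\kappa|\ge1-\kappa$ and $\kappa\ge1/2$. It follows that

$$\hat y(jp+i)\ge-27p+\frac{\beta p}{48\theta}\min(i,p-i).$$

This proves $y_n\ge p$ whenever $n$ is at least $i_0$ away from every multiple of $p$.

Now let $n=jp+i$ with $0<|i|<i_0$. For $1\le m\le1/(2s)$, the pulse $L_{j-m}$ has $x=i/\theta+mb-m\varepsilon$. Hence $\chi\ge\vartheta/2$ and $r^x\ge\kappa^{m+1}\ge1/8$. At least $\lfloor1/(4s)\rfloor$ of these pulses are $p/2$ or more, so

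$$P_n\ge\frac{\beta\vartheta p}{32}\left\lfloor\frac1{4s}\right\rfloor\ge28p.$$

Equation (16) again gives $y_n\ge p$.

*Regularity.* These sequences therefore solve Eq. (7) and have property 1. In Eq. (8), the equations between multiples of $p$ determine $x_n$ as $x_{p\lfloor n/p\rfloor}+O(p\|E\|)$. What remains is the invertible problem already solved for $v$, so property 2 holds.

The number of words grows at the rate $p^{-1}\ln[(1+\sqrt5)/2]>0$, and the Lemma applies. ∎

## Discussion

Table I collects the results. In terms of the reflection coefficient, the threshold is

$$|\rho|_c=\frac{1+Z_0g}{3+Z_0g}.$$

It is never less than $1/3$. Within the model, any source resistance from 25 to 100 Ω makes a 50 Ω line safe. For the bifurcation diagram computed in Ref. 5, $Z_0g=1/4$ and $|\rho|_c=5/13$, well below the value 0.85 used there.

**Table I: Summary of results.** The first row holds for every diode in the model, and the other rows for a suitable diode.

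| Mismatch | Electrical length $\theta=2fT$ | Drive | Conclusion |
|---|---|---|---|
| $S\le2+Z_0g$ | any | any | all solutions converge to one another |
| $S>2+Z_0g$ | just above any $N$ with $(-1)^N\rho<0$ | sinusoid | period 2 |
| $S>2+Z_0g$ | just above any $N$ with $(-1)^N\rho<0$ | sinusoid plus weak periodic signal | chaos |
| $S>2+Z_0g$, $\rho<0$ | small | sinusoid | chaos |
| $\rho$ near $-1$ | any irrational value | sinusoid | chaos |

Result 1 has a consequence for the partially reflecting experiment of Ref. 5. That experiment joined a 50 Ω cable to a 75 Ω line, which gives $S=1.5$, and period doubling was recorded. With this junction as the only mismatch, Eq. (1) cannot produce period doubling for any capacitance curve or power. The observation therefore requires something further. Lead inductance, carrier memory, nonlinear conduction and additional reflections are candidates, and the present analysis does not choose among them.

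The reactance rule can also be examined. The Lemma allows $C(0)$ to be arbitrarily small. The unbiased input reactance of the line then has the sign of $(\gamma-1)\sin2\pi\theta$ when $\gamma\ne1$. Result 4 covers both signs, so positive reactance is not necessary for chaos. By Result 1 it is not sufficient either. This does not conflict with the finding of Ref. 5 that positive reactance lowers the onset power. Results 3 and 4 also show that the model does not require $T\sim1/f$.

The existence results have three limits.

- The chaotic sets and period-2 solutions are not shown to be attracting.
- The amplitudes and capacitance ratios required by the Lemma are large and have not been optimized. The particular values simulated in Ref. 5 are not covered, and raising $f$ requires the capacitances to scale as $1/f$.
- For $\rho>0$, chaos is proved only with the weak added signal. With a pure sinusoid, only period 2 is established.

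## Conclusions

For either sign of $\rho$, the model of the diode-terminated line is chaotic for some diode, delay and periodic drive if and only if $S>2+Z_0g$. For $\rho<0$ the same statement holds with a purely sinusoidal drive. At or below this value the circuit forgets its initial state at every power and frequency. Above it, the mechanism is the return of short reverse-voltage pulses from the source, which on a short line gives a skew tent map with slopes $1$ and $-(S-1)/(1+Z_0g)$. With $\rho$ near $-1$, the same pulses produce chaos on lines of arbitrarily many wavelengths.
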